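\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title{\bf\Large Tur\'an densities of tight cycles in large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Tur\'an density of the $r$-uniform tight cycle $C_\ell^r$ tends to $1$ whenever $r\to\infty$ and $\ell/r\to1$, and that $\pi(C_{r+k}^r)=1-\Theta_k(1/r)$ for every fixed $k\ge1$. The case $k=1$ is Pikhurko's theorem on complete hypergraphs. For $k\ge2$, no lower bound above $1/2$ seems to have been known. Thus, in contrast with the results in uniformities $3$ and $4$, short tight cycles behave very differently from long ones in large uniformity. Both bounds hold for wide classes of hypergraphs. For instance, every regular $r$-graph with more than $r$ and at most $(1+o(1))r$ vertices has Tur\'an density $1-o(1)$. In the other direction, we prove that $\pi(C_\ell^r)\le 1/2+5r^2/\ell$ for all $\ell>r\ge2$, where the constant $1/2$ is best possible.
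\end{abstract}

\section{Introduction}\label{sec:intro}

For $r\ge2$, an \emph{$r$-graph} $H$ is a family of $r$-element subsets, called \emph{edges}, of a vertex set $V(H)$. We write $|H|$ for the number of edges. If $F$ is an $r$-graph with at least one edge, then its \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $n$-vertex $r$-graph with no copy of $F$. Its \emph{Tur\'an density} is $\pi(F)\coloneqq\lim_{n\to\infty}\ex(n,F)/\binom nr$, and this limit exists by~\cite{KNS}. For $r\ge3$ few Tur\'an densities are known; see the survey~\cite{Kee}.

For $\ell>r$, the \emph{tight cycle} $C_\ell^r$ has vertex set $\mathbb Z/\ell\mathbb Z$, and its edges are the $\ell$ intervals of length $r$. Deleting one edge gives $C_\ell^{r-}$. If $r\mid\ell$, then $\pi(C_\ell^r)=0$ by a theorem of Erd\H os~\cite{Erd}. Kam\v cev, Letzter and Pokrovskiy~\cite{KLP} proved that $\pi(C_\ell^3)=2\sqrt3-3$ for all large $\ell$ with $3\nmid\ell$, and Bodn\'ar, Le\'on, Liu and Pikhurko~\cite{BLLP} extended this to every such $\ell\ge7$. The same value is conjectured for $\ell=5$, where it comes from a construction of Mubayi and R\"odl~\cite{MR}. Sankar~\cite{San} proved that $\pi(C_\ell^4)=1/2$ for all large $\ell$ with $4\nmid\ell$. The extremal example is the \emph{complete odd-bipartite} $4$-graph, whose edges are the $4$-sets that meet a fixed half of the vertices in an odd number of points. Recently Chen, Hou, Liu, Zhang and Zhao~\cite{CHLZZ} removed the assumption of large length when $\ell\equiv2\pmod4$. They showed that $\pi(C_\ell^4)=1/2$ for every such $\ell\ge10$ and that $\pi(C_\ell^{4-})=1/2$ for every such $\ell\ge6$, and they found the exact Tur\'an number in the second case.

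The shortest tight cycle behaves differently, because $C_{r+1}^r$ is the complete $r$-graph on $r+1$ vertices. De Caen~\cite{dC} proved that $1-\pi(C_{r+1}^r)\ge1/r$. Pikhurko~\cite{Pik} showed that this is sharp up to a constant factor, and the factor was later reduced to $4$ by Gao, Kuang, Pikhurko and Wang~\cite{GKPW}. Larger complete $r$-graphs are treated in~\cite{Pik,LP}.

These results suggest that the clique is the only exception, and that for $\ell\ge r+2$ the density $\pi(C_\ell^r)$ is at most $1/2$ and depends only on $\ell$ modulo $r$. We are not aware of any earlier construction of density above $1/2$ for a tight cycle with $\ell\ge r+2$. Our first main theorem shows that this picture fails in the strongest possible way when $r$ is large.

\begin{theorem}\label{thm:short}
There is an absolute constant $C$ such that, for all integers $r\ge2$ and $1\le k\le r/2$,
\[
\frac1{r+k}\ \le\ 1-\pi(C_{r+k}^r)\ \le\ C\min\left\{\frac{k^3}{r},\ \sqrt{\frac kr}\,\ln^{3/2}\frac rk\right\}.
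\]
If $k\ge2$, then the same bounds hold for $C_{r+k}^{r-}$.
\end{theorem}

In particular, $1-\pi(C_{r+k}^r)=\Theta_k(1/r)$ for every fixed $k$, which extends Pikhurko's theorem from cliques to all tight cycles with a bounded number of extra vertices. Moreover, there is an absolute constant $c>0$ such that the complete odd-bipartite $r$-graph is far from extremal for every length $r<\ell\le(1+c)r$. Hence an analogue of the theorems of~\cite{San,CHLZZ} in general uniformity must assume that $\ell-r$ is at least linear in $r$.

Our second main theorem shows that this behaviour disappears once the length is a large multiple of $r^2$.

\begin{theorem}\label{thm:long}
For all integers $\ell>r\ge2$, we have
\[
\pi(C_\ell^r)\le\frac12+\frac{5r^2}{\ell}.
\]
\end{theorem}

Together with a parity construction (Lemma~\ref{lem:parity}), the two theorems determine the limit of the Tur\'an density at both ends of the range of lengths.

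\begin{corollary}\label{cor:limits}
Consider a sequence of pairs $(r,\ell)$ with $\ell>r\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\ell/r\to1$, then $\pi(C_\ell^r)\to1$.
\item If $\ell/r^2\to\infty$, and $r/\gcd(r,\ell)$ is always even or tends to infinity, then $\pi(C_\ell^r)\to1/2$.
\end{enumerate}
\end{corollary}

We do not locate the transition between these two regimes, and Theorem~\ref{thm:long} does not give the exact density of an individual cycle; see Section~\ref{sec:remarks}.

The constructions behind Theorem~\ref{thm:short} use very little of the cyclic structure. Call a vertex of $F$ \emph{universal} if it lies in every edge, and let $\delta_1(F)$ be the minimum vertex degree of $F$. The next theorem says that if every vertex is almost universal but none is universal, then the Tur\'an density is close to $1$. The bound does not depend on the uniformity.

\begin{theorem}\label{thm:degree}
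There is an absolute constant $C$ with the following property. Let $0<\alpha\le1/2$, and let $F$ be an $r$-graph with no universal vertex and with $\delta_1(F)\ge(1-\alpha)|F|$. Then
\[
\pi(F)\ge1-C\sqrt\alpha\,\ln^{3/2}(1/\alpha).
\]
\end{theorem}

This applies with $\alpha=k/(r+k)$ to every regular $r$-graph on $r+k\le2r$ vertices with $k\ge1$. One example is the \emph{expanded simplex}, which has $m$ edges whose complements partition the vertex set into sets of size $k$. For $m=3$ this is the expanded triangle, whose Tur\'an density is $1/2$ for every $k$ by a theorem of Frankl~\cite{Fra} (see also~\cite{KS}). For large $m$, Theorem~\ref{thm:degree} gives density $1-O(m^{-1/2}\ln^{3/2}m)$, uniformly in $k$.

When the number of vertices is very close to $r$, no degree condition is needed, and one construction works for all $F$ at once.

\begin{theorem}\label{thm:few}
There is an absolute constant $C$ with the following property. For all $r\ge2$, $k\ge1$ and $n\ge r+k$, there is an $n$-vertex $r$-graph $H$ with $|H|\ge(1-Ck^3/r)\binom nr$ such that the edges inside any set of $r+k$ vertices have a common vertex. Consequently, $\pi(F)\ge1-Ck^3/r$ for every $r$-graph $F$ with at most $r+k$ vertices and no universal vertex.
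\end{theorem}

Both constructions take the edges to be transversals of a random set system. This system is chosen so that a typical $r$-set meets all its members, but meets some member only once. Random monotone functions with many pivotal coordinates were introduced by Talagrand~\cite{Tal}. In Theorem~\ref{thm:few} we also use the idea, from Pikhurko's recursion~\cite{Pik}, of passing to a fresh block of vertices when the earlier blocks fail. The new difficulty is that the decision must survive the deletion of $k$ arbitrary vertices.

The proof of Theorem~\ref{thm:long} follows the general plan of~\cite{KLP,San}: we delete a few edges so that local constraints become global, and then bound the density under the global constraints. We carry out the first step with a loss that does not depend on $r$. For the second step we adapt Huang's signed matrix argument~\cite{Hua}, in the exterior algebra form given by Karasev~\cite{Kar}.

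\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains standard facts, the parity construction and the random set systems. Theorems~\ref{thm:degree}, \ref{thm:few} and~\ref{thm:short} are proved in Section~\ref{sec:short}. Theorem~\ref{thm:long} and Corollary~\ref{cor:limits} are proved in Section~\ref{sec:long}. We close with open problems in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]\coloneqq\{1,\dots,n\}$. A \emph{homomorphism} from $F$ to $H$ is a map $V(F)\to V(H)$ that sends every edge onto an edge. The first part of the next lemma follows by averaging over all injections of $V(F)$. The second is the usual consequence of supersaturation; see~\cite[Section~2]{Kee}.

\begin{lemma}\label{lem:standard}
Let $F$ be an $r$-graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\pi(F)\le1-1/|F|$.
\item The largest size of an $n$-vertex $r$-graph that admits no homomorphism from $F$ is $(\pi(F)+o(1))\binom nr$.
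\end{enumerate}
\end{lemma}

We use the Chernoff bound in the following form~\cite[Corollary~2.3]{JLR}. If $Z$ is binomial with mean $\lambda$ and $0<d\le\lambda$, then
\begin{equation}\label{eq:chernoff}
\PP(|Z-\lambda|\ge d)\le2\exp\left(-\frac{d^2}{3\lambda}\right).
\end{equation}

The lower bounds for long cycles come from the odd-bipartite construction used in~\cite{San,CHLZZ}, with a small change when $r/\gcd(r,\ell)$ is odd.

\begin{lemma}\label{lem:parity}
Let $\ell>r\ge2$ and $m\coloneqq r/\gcd(r,\ell)$. Then $\pi(C_\ell^r)\ge1/2-1/m-2/\sqrt r$. If $m$ is even, then $\pi(C_\ell^r)\ge1/2$.
\end{lemma}

\begin{proof}
Fix $U\subseteq[n]$ with $|U|=\lfloor n/2\rfloor$. Let $H$ consist of the $r$-sets $e$ for which $|e\cap U|$ is odd and not divisible by $m$. Suppose that $H$ contains a copy of $C_\ell^r$ with $s$ vertices in $U$. For consecutive edges of this copy, the values $|e\cap U|$ are odd and differ by at most one. Hence they all equal the same number $b$. Double counting gives $b\ell=rs$, so $m\mid b$, a contradiction.

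The density of $H$ tends to the probability that a variable $Z\sim\mathrm{Bin}(r,1/2)$ is odd and not divisible by $m$. This probability is $1/2$ when $m$ is even. In general, discard the multiple of $m$ nearest to the mode on each side. By unimodality, the probability of any other multiple of $m$ is at most the average probability of $m$ consecutive values, starting at that multiple and moving towards the mode. These intervals are disjoint. Therefore $\PP(m\mid Z)\le1/m+2\max_j\PP(Z=j)\le1/m+2/\sqrt r$.
\end{proof}

Let $\W$ be a family of sets and let $X$ be a set. We say that $\W$ \emph{misses} $X$ if some $W\in\W$ is disjoint from $X$. We say that $\W$ \emph{isolates $x$ in $X$} if $W\cap X=\{x\}$ for some $W\in\W$. Both constructions rest on the following observation:
\begin{equation}\label{eq:observation}
\text{if $\W$ isolates $x$ in $X$, then $\W$ misses every subset of $X\setminus\{x\}$.}
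\end{equation}

For a finite set $B$ and reals $0<\theta<1$ and $\Lambda>0$, define a random family $\W(B,\theta,\Lambda)$ as follows. Take a Poisson number, with mean $\Lambda$, of independent random subsets of $B$, each containing every element independently with probability $\theta$.

\begin{lemma}\label{lem:family}
Let $\W=\W(B,\theta,\Lambda)$, and let $X\subseteq B$ have size $m$. Then
\[
\PP(\W\text{ misses }X)\le\Lambda(1-\theta)^m
\quad\text{and}\quad
\PP(\W\text{ isolates no vertex in }X)\le\exp\bigl(-\Lambda m\theta(1-\theta)^m\bigr).
\]
\end{lemma}

\begin{proof}
The number of chosen sets disjoint from $X$ has mean $\Lambda(1-\theta)^m$. The number that meet $X$ exactly once is Poisson with mean $\Lambda m\theta(1-\theta)^{m-1}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:short}, \ref{thm:degree} and~\ref{thm:few}}\label{sec:short}

\subsection{Proof of Theorem~\ref{thm:degree}}

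We apply the random family to a sparse set $B$ of vertices. The set $B$ is so sparse that, in any copy of $F$, a single edge contains all the vertices that lie in $B$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By increasing $C$, we may assume that $\alpha$ is smaller than a suitable absolute constant. Since $F$ has no universal vertex, it has at least $r+1$ vertices. Summing the degrees gives $(r+1)(1-\alpha)\le r$, that is, $\alpha\ge1/(r+1)$. Put
\[
\lambda\coloneqq\frac1{4\alpha},\qquad L\coloneqq\ln\lambda,\qquad d\coloneqq\sqrt{3\lambda L},\qquad \theta\coloneqq\frac1d,\qquad \Lambda\coloneqq\frac{8L}{\lambda\theta}(1-\theta)^{-\lambda}.
\]
Then $\lambda\le r$, and $2\le d\le\lambda/2$ because $\alpha$ is small.

Let $B\subseteq[n]$ contain each vertex independently with probability $\lambda/r$, and let $\W\coloneqq\W(B,\theta,\Lambda)$. Let $H$ consist of the $r$-sets $e\subseteq[n]$ such that
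\begin{enumerate}[label=\textup{(\alph*)}]
\item $|e\cap B|\le2\lambda$,
\item $\W$ does not miss $e\cap B$, and
\item $\W$ isolates some vertex in $e\cap B$.
\end{enumerate}

\begin{claim}
For every choice of $B$ and $\W$, the $r$-graph $H$ is $F$-free.
\end{claim}

\begin{proof}
Suppose that $F\subseteq H$, and put $X\coloneqq V(F)\cap B$. Let $e$ be a uniformly random edge of $F$. Every vertex of $F$ lies in $e$ with probability at least $1-\alpha$. By (a), we have $(1-\alpha)|X|\le\mathbb E|e\cap X|\le2\lambda$. Hence
\[
\mathbb E|X\setminus e|\le\alpha|X|\le\frac{2\lambda\alpha}{1-\alpha}=\frac1{2(1-\alpha)}<1.
\]
So some edge of $F$ contains $X$. By (c) for this edge, $\W$ isolates a vertex $x$ in $X$. As $x$ is not universal, $F$ has an edge $e'$ with $x\notin e'$. By~\eqref{eq:observation}, $\W$ misses $e'\cap B$, which contradicts (b).
\end{proof}

It remains to estimate the density. Fix an $r$-set $e$ and put $m\coloneqq|e\cap B|$. This variable is binomial with mean $\lambda$, so $\PP(|m-\lambda|\ge d)\le2/\lambda$ by~\eqref{eq:chernoff}. Condition on a set $B$ with $|m-\lambda|<d$. Then (a) holds and $m\ge\lambda/2$. Since $(1-1/d)^d\ge1/4$, we also have $1/4\le(1-\theta)^{m-\lambda}\le4$. By Lemma~\ref{lem:family}, condition (b) fails with probability at most
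\[
\Lambda(1-\theta)^m\le\frac{32L}{\lambda\theta}=\frac{32\sqrt3\,L^{3/2}}{\sqrt\lambda},
\]
and condition (c) fails with probability at most $\exp\bigl(-8L\cdot\frac12\cdot\frac14\bigr)=1/\lambda$. Thus
\[
\PP(e\notin H)\le\frac3\lambda+\frac{32\sqrt3\,L^{3/2}}{\sqrt\lambda}\le C\sqrt\alpha\,\ln^{3/2}(1/\alpha).
\]
For every $n$, some outcome has at least the expected number of edges, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:few}}

To reach an error of order $1/r$, we use a sequence of disjoint blocks of vertices, each with its own random families. A block restricts an $r$-set only if at most $k$ earlier blocks contain an isolated vertex of that set. Deleting $k$ vertices affects at most $k$ blocks, so this rule is robust enough. It also makes the later blocks very cheap.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
By increasing $C$, we may assume that $r\ge C_0k^3$ for a large absolute constant $C_0$. Put
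\[
J\coloneqq2k+\lceil\log_2r\rceil,\qquad p_j\coloneqq\frac{k}{(k+j)^2},\qquad\theta\coloneqq\frac1{k+1},\qquad\Lambda_h\coloneqq\frac{16}{h}(1-\theta)^{-hk}\quad(h\ge1).
\]
Note that $\sum_{j\ge1}p_j<k\int_k^\infty u^{-2}\,du=1$. Choose disjoint blocks $B_1,\dots,B_J\subseteq[n]$ by placing each vertex independently in $B_j$ with probability $p_j$, and in no block with the remaining probability. Given the blocks, take independent families $\W_{j,h}\coloneqq\W(B_j,\theta,\Lambda_h)$ for $j\in[J]$ and $h\ge1$. Set $\W_{j,0}\coloneqq\varnothing$.

For $X\subseteq[n]$, write $X_j\coloneqq X\cap B_j$ and $h_j(X)\coloneqq\lfloor|X_j|/k\rfloor$. We say that an index $j\in[J]$ is
\begin{itemize}
\item \emph{critical} for $X$ if $\W_{j,h_j(X)}$ isolates some vertex in $X_j$;
\item \emph{void} for $X$ if $\W_{j,h_j(X)}$ or $\W_{j,h_j(X)+1}$ misses $X_j$.
\end{itemize}
Both properties depend on $X$ only through $X_j$. Let $N$ be the family of $r$-sets $e$ that satisfy at least one of the following conditions.
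\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=3em]
\item At most $k$ indices are critical for $e$.
\item Some index $j$ is void for $e$, and at most $k$ indices smaller than $j$ are critical for $e$.
\end{enumerate}
Let $H\coloneqq\binom{[n]}r\setminus N$.

\begin{claim}\label{clm:common}
For every outcome, each $(r+k)$-set $S$ has a vertex $x$ such that all $r$-subsets of $S\setminus\{x\}$ belong to $N$.
\end{claim}

\begin{proof}
If $e$ is an $r$-subset of $S$, then $e_i=S_i$ for all but at most $k$ indices $i$. Hence at most $k$ indices are critical for $e$ without being critical for $S$. If no index is critical for $S$, then every such $e$ satisfies (N1), and any $x$ will do.

Otherwise, let $j$ be the smallest index that is critical for $S$. Put $h\coloneqq h_j(S)$, and let $x$ be a vertex that $\W_{j,h}$ isolates in $S_j$. Consider an $r$-set $e\subseteq S\setminus\{x\}$. Since $|S_j|-k\le|e_j|\le|S_j|$, we have $h\in\{h_j(e),h_j(e)+1\}$. By~\eqref{eq:observation}, $\W_{j,h}$ misses $e_j$, so $j$ is void for $e$. No index smaller than $j$ is critical for $S$, so at most $k$ of them are critical for $e$. Thus $e$ satisfies (N2).
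\end{proof}

\begin{claim}\label{clm:sparse}
For every $r$-set $e$, we have $\PP(e\in N)=O(k^3/r)$.
\end{claim}

\begin{proof}
We have $k+J\le4k+\log_2r$ and $k\le r^{1/3}$. As $r$ is large, it follows that
\[
rp_j\ge rp_J\ge\frac{r}{32k+2\log_2^2r}\ge2\sqrt r\qquad\text{for all }j\in[J].
\]
By~\eqref{eq:chernoff}, with probability at least $1-2J\exp(-\sqrt r/6)\ge1-1/r$, we have
\begin{equation}\label{eq:sizes}
|e_j|\ge rp_j/2\ge k\qquad\text{for all }j\in[J].
\end{equation}
Condition on blocks that satisfy~\eqref{eq:sizes}. Events that concern different indices are now independent.

Fix $j$, and put $m\coloneqq|e_j|$ and $h\coloneqq h_j(e)$. Then $h\ge1$ and $hk\le m<(h+1)k$. Since $k\theta\ge1/2$ and $(1-\theta)^k\ge1/\mathrm e$, we have
\[
\Lambda_hm\theta(1-\theta)^m\ge16k\theta(1-\theta)^k\ge8/\mathrm e>\ln16.
\]
By Lemma~\ref{lem:family}, the index $j$ fails to be critical for $e$ with probability at most $1/16$. The same lemma and~\eqref{eq:sizes} give
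\[
\PP(j\text{ is void for }e)\le(\Lambda_h+\Lambda_{h+1})(1-\theta)^m\le\frac{16}h+\frac{16\mathrm e}{h+1}\le\frac{76}{h+1}\le\frac{76k}m\le\frac{152(k+j)^2}r.
\]

Let $q_i$ be the probability that at most $k$ of the indices $1,\dots,i$ are critical for $e$. For $i\ge2k$, a union bound over the set of non-critical indices gives $q_i\le2^i16^{-(i-k)}\le2^{-i}$. Hence (N1) has probability $q_J\le1/r$. By independence, (N2) has probability at most
\[
\frac{152}r\sum_{j=1}^Jq_{j-1}(k+j)^2\le\frac{152}r\Bigl(2k(3k)^2+\sum_{j>2k}2^{1-j}(2j)^2\Bigr)\le\frac{152(18k^3+48)}r.\qedhere
\]
\end{proof}

By Claim~\ref{clm:sparse}, some outcome has $|H|\ge(1-Ck^3/r)\binom nr$. By Claim~\ref{clm:common}, the edges of $H$ inside any $(r+k)$-set share a vertex. In particular, every subgraph of $H$ with at most $r+k$ vertices has a universal vertex.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:short}}

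\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $F=C_{r+k}^r$, or let $k\ge2$ and $F=C_{r+k}^{r-}$. Since $|F|\le r+k$, the first inequality follows from Lemma~\ref{lem:standard}(i). Every vertex of $F$ lies outside at least one edge and outside at most $k$ edges, and $|F|\ge r$. So $F$ has no universal vertex, and $\delta_1(F)\ge(1-k/r)|F|$. Now apply Theorem~\ref{thm:few}, and Theorem~\ref{thm:degree} with $\alpha=k/r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:long}}\label{sec:long}

\subsection{Preliminaries}

Let $H$ be an $r$-graph on a set $V$ of size $n$. Let $\vec H\subseteq V^r$ be the set of all orderings of its edges, so that $|\vec H|=r!\,|H|$. Two tuples of $\vec H$ are \emph{adjacent} if they differ in exactly one coordinate. Distances and components always refer to this graph on $\vec H$.

For $x\in\vec H$ and $i\in[r]$, let $N_i(x)$ be the set of vertices $v$ such that replacing $x_i$ by $v$ gives a tuple of $\vec H$. Note that $x_i\in N_i(x)$. We say that $x$ \emph{links} two distinct positions $i$ and $j$ if $N_i(x)\cap N_j(x)\ne\varnothing$.

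For an integer $\rho\ge0$, let $\Gamma_\rho(x)$ be the graph on $[r]$ in which $ij$ is an edge if some tuple at distance at most $\rho$ from $x$ links $i$ and $j$. Let $\mathcal P_\rho(x)$ be the partition of $[r]$ into the components of $\Gamma_\rho(x)$, and let $\kappa_\rho(x)$ be the number of its parts. Clearly $\kappa_\rho(x)$ is non-increasing in $\rho$, and it does not change when the coordinates of $x$ are permuted.

The first lemma turns a connected graph $\Gamma_R(x)$ into tight cycles. It is a quantitative form of the relation between closed tight walks and permutations of an edge that underlies~\cite{San}.

\begin{lemma}\label{lem:walk}
Suppose that $\kappa_R(x)=1$ for some $x\in\vec H$. Then there is a homomorphism from $C_\ell^r$ to $H$ for every $\ell\ge3(2R+3)r^2$.
\end{lemma}

\begin{proof}
For a permutation $\sigma$ of $[r]$, write $y\sigma\coloneqq(y_{\sigma(1)},\dots,y_{\sigma(r)})$. The map $y\mapsto y\sigma$ is an automorphism of the graph $\vec H$. Hence $\|\sigma\|\coloneqq\dist(x,x\sigma)$ satisfies $\|\sigma\tau\|\le\|\sigma\|+\|\tau\|$.

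Suppose that $y$ links $i$ and $j$, and take $v\in N_i(y)\cap N_j(y)$. Keeping the other coordinates of $y$ fixed, change the coordinates in positions $i$ and $j$ as follows:
\[
(y_i,y_j)\to(v,y_j)\to(v,y_i)\to(y_j,y_i).
\]
All four tuples lie in $\vec H$, so $y$ and $y(i\,j)$ are at distance at most $3$. It follows that $\|(i\,j)\|\le2R+3$ for every edge $ij$ of $\Gamma_R(x)$.

Take a spanning tree of $\Gamma_R(x)$, and list its vertices $i_1,\dots,i_r$ in the order of their first visit in a depth-first search. If $d_s$ is the distance between $i_s$ and $i_{s+1}$ in the tree, then $\sum_sd_s\le2(r-1)$. The transposition $(i_s\,i_{s+1})$ is a product of $2d_s-1$ transpositions along tree edges. Put $m\coloneqq r/\gcd(r,\ell)$, and let $\sigma$ be the product, in increasing order of $s$, of the transpositions $(i_s\,i_{s+1})$ with $s\in[r-1]$ and $m\nmid s$. All cycles of $\sigma$ have length $m$, and
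\[
\|\sigma\|\le(2R+3)\sum_{s=1}^{r-1}(2d_s-1)\le3(2R+3)(r-1).
\]

Write $\ell=qr+k$ with $0\le k<r$, so that $q\ge\|\sigma\|$. The rotation $\varphi\colon i\mapsto i-k\pmod r$ has the same cycle type as $\sigma$, so $\varphi=\tau^{-1}\sigma\tau$ for some $\tau$. For $z\coloneqq x\tau$, we get $\dist(z,z\varphi)=\dist(x\tau,x\sigma\tau)=\|\sigma\|\le q$. Choose tuples $z=z^0,z^1,\dots,z^q=z\varphi$ in $\vec H$ such that consecutive ones are equal or adjacent. Concatenate the tuples $z^0,z^1,\dots,z^q,z^q$ into one sequence $v_1,v_2,\dots,v_{(q+2)r}$.

Two consecutive tuples differ in at most one position. So any $r$ consecutive terms of the sequence form the underlying set of one of the tuples, which is an edge of $H$. Moreover, $v_{\ell+i}=z_{\varphi(k+i)}=z_i=v_i$ for all $i\in[r]$, where $k+i$ is read modulo $r$. Thus $i\mapsto v_i$ is a homomorphism from $C_\ell^r$ to $H$.
\end{proof}

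The second lemma bounds the average number of parts by a constant that does not depend on $r$. It combines the two double counts, over $(r-1)$-sets and over $(r+1)$-sets, that appear in de Caen's argument~\cite{dC}.

\begin{lemma}\label{lem:parts}
We have $\sum_{x\in\vec H}\kappa_0(x)\le\sqrt2\,n^r$.
\end{lemma}

\begin{proof}
For $x\in\vec H$ and $P\in\mathcal P_0(x)$, put $W(x,P)\coloneqq\bigcup_{i\in P}N_i(x)$ and $w(x,P)\coloneqq|W(x,P)|$. For fixed $x$ these sets are non-empty and, by the definition of $\mathcal P_0(x)$, pairwise disjoint. Below, $\sum_{x,P}$ ranges over all such pairs.

For each $i$, the sum $\sum_{x\in\vec H}1/|N_i(x)|$ counts the ways of fixing the other $r-1$ coordinates so that they extend to a tuple of $\vec H$. It is therefore at most $n^{r-1}$. Since $|N_i(x)|\le w(x,P)$ for $i\in P$, summing over $i$ gives
\begin{equation}\label{eq:down}
\sum_{x,P}\frac{n|P|}{r\,w(x,P)}\le n^r.
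\end{equation}

For $u\in V^{r+1}$, let $m(u)$ be the number of coordinates whose deletion leaves a tuple of $\vec H$. As $\vec H$ is invariant under permutations of the coordinates,
\[
(r+1)\sum_{x\in\vec H}\sum_{v\in V}\frac1{m(x,v)}=|\{u\in V^{r+1}:m(u)>0\}|\le n^{r+1}.
\]
If $v\in W(x,P)$, then $m(x,v)=1+|\{i:v\in N_i(x)\}|\le|P|+1$. Hence
\begin{equation}\label{eq:up}
\sum_{x,P}\frac{r\,w(x,P)}{n(|P|+1)}\le n^r.
\end{equation}
By the AM--GM inequality, the terms of~\eqref{eq:down} and~\eqref{eq:up} that belong to the same pair $(x,P)$ add up to at least $2\sqrt{|P|/(|P|+1)}\ge\sqrt2$. So there are at most $2n^r/\sqrt2$ pairs.
\end{proof}

\subsection{A Mantel-type theorem for components}

For $r=2$, a tuple links its two positions exactly when it lies in a triangle. The following proposition therefore extends Mantel's theorem to all uniformities.

\begin{proposition}\label{prop:mantel}
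Let $n$ be even, and suppose that $|\vec H|>n^r/2$. Then $\vec H$ has a component $K$ such that every pair of distinct positions is linked by some tuple of $K$.
\end{proposition}

\begin{proof}
Let $E$ be the exterior algebra of $\CC^r$. Let $\psi_i$ be the operator of exterior multiplication by the $i$-th basis vector, and let $\psi_i^*$ be the corresponding contraction. For all $i,j\in[r]$, these operators satisfy
\[
\psi_i\psi_j+\psi_j\psi_i=\psi_i^*\psi_j^*+\psi_j^*\psi_i^*=0
\quad\text{and}\quad
\psi_i\psi_j^*+\psi_j^*\psi_i=\delta_{ij}I.
\]
For a complex matrix $A$ with rows and columns indexed by $V$, let $A^{(i)}$ be the operator on $\CC^{V^r}=(\CC^V)^{\otimes r}$ that applies $A$ to the $i$-th factor. Given such matrices $A_1,\dots,A_r$, define operators on $E\otimes\CC^{V^r}$ by
\[
D_i\coloneqq\psi_i\otimes A_i^{(i)}+\psi_i^*\otimes(\adj A_i)^{(i)}
\quad\text{and}\quad
D\coloneqq D_1+\dots+D_r,
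\]
where $\adj$ denotes the adjugate. Then $D_i^2=(\det A_i)I$, and $D_iD_j=-D_jD_i$ for $i\ne j$. Hence
\[
D^2=tI,\qquad\text{where }t\coloneqq\det A_1+\dots+\det A_r.
\]
For $Y\subseteq V^r$, let $D_Y$ be the principal submatrix of $D$ that corresponds to the subspace $E\otimes\CC^Y$. Put
\[
f_Y\coloneqq\det\bigl(tI-(D_Y)^2\bigr).
\]
This is a polynomial in the entries of $A_1,\dots,A_r$.

\begin{claim}\label{clm:vanish}
There is a component $K$ of $\vec H$ such that $f_K$ is the zero polynomial.
\end{claim}

\begin{proof}
Write $X\coloneqq\vec H$, and fix any matrices $A_1,\dots,A_r$. Consider the linear map that applies $D$ to a vector of $E\otimes\CC^X$ and then keeps only the coordinates outside $X$. Since $|X|>|V^r\setminus X|$, its kernel contains a vector $u\ne0$. Both $Du$ and $D^2u=tu$ lie in $E\otimes\CC^X$, so $(D_X)^2u=tu$. Thus $f_X$ vanishes identically.

The entries of $D$ between two tuples are zero unless the tuples differ in at most one coordinate. So $D_X$ is block diagonal with one block for each component, and $f_X=\prod_Kf_K$. One of the factors must be the zero polynomial.
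\end{proof}

Let $K$ be as in the claim, and suppose that no tuple of $K$ links $i$ and $j$. Substitute $A_s=0$ for all $s\notin\{i,j\}$. Then $\adj A_s=0$ as well, and $D=D_i+D_j$. Partition $K$ into \emph{slices} according to the $r-2$ coordinates outside $\{i,j\}$. Now $D_K$ is block diagonal with one block for each slice. Hence there is a slice $Z$ such that $f_Z$ vanishes for all $A_i$ and $A_j$. We obtain a contradiction by choosing these two matrices.

Let $G$ be the graph on $V$ formed by the pairs that complete the $r-2$ fixed vertices of $Z$ to an edge of $H$. Identify each $x\in Z$ with the ordered pair $(a,b)=(x_i,x_j)$. Then $ab$ is an edge of $G$. Since $x$ does not link $i$ and $j$, the vertices $a$ and $b$ have no common neighbour in $G$.

Take a maximal matching $M$ in $G$. As $n$ is even, $M$ extends to a pairing of all vertices, that is, to an involution $\tau$ of $V$ with no fixed points. Let $(a,b)\in Z$. By maximality, $M$ covers $a$ or $b$. If it covers $a$, then $\tau(a)$ is a neighbour of $a$ and hence not of $b$, so $(\tau(a),b)\notin Z$. In the same way, $(a,\tau(b))\notin Z$ if $M$ covers $b$. Thus
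\begin{equation}\label{eq:oneneighbour}
\text{for every $(a,b)\in Z$, at most one of $(\tau(a),b)$ and $(a,\tau(b))$ lies in $Z$.}
\end{equation}

Let $A_i$ and $A_j$ both be the permutation matrix of $\tau$, and let $\varepsilon\in\{1,-1\}$ be its determinant. Its adjugate is $\varepsilon$ times the matrix itself, and $t=2\varepsilon$. By~\eqref{eq:oneneighbour}, $D_Z$ splits into blocks that correspond to single tuples and to pairs of tuples. The block of a single tuple is zero. The block of a pair is the restriction of $D_i$ or $D_j$ to an invariant subspace, so its square is $\varepsilon I$. Therefore every eigenvalue of $(D_Z)^2$ is $0$ or $\varepsilon$, and $f_Z\ne0$. This is the required contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Put $\beta\coloneqq\ell/r^2$. The bound is trivial for $\beta\le10$, so assume that $\beta>10$. Let $R\coloneqq\lfloor\beta/6-3/2\rfloor$. Then $R\ge0$, $\ell\ge3(2R+3)r^2$, and $R+2>\beta/6-1/2\ge\beta/9$.

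Let $n$ be even, and let $H$ be an $n$-vertex $r$-graph that admits no homomorphism from $C_\ell^r$. By Lemma~\ref{lem:walk}, we have $\kappa_R(x)\ge2$ for all $x\in\vec H$. For $0\le\rho<R$, define
\[
X_\rho\coloneqq\{x\in\vec H:\kappa_\rho(x)>\kappa_{\rho+1}(x)\}.
\]

\begin{claim}\label{clm:stable}
For every $0\le\rho<R$, we have $|\vec H\setminus X_\rho|\le n^r/2$.
\end{claim}

\begin{proof}
The set $X_\rho$ is invariant under permutations of the coordinates. Hence $\vec H\setminus X_\rho=\vec G$ for some subgraph $G\subseteq H$. All graphs $\Gamma_\rho$ and partitions $\mathcal P_\rho$ below are those of $H$.

Let $x,y\in\vec G$ be adjacent. Then $\Gamma_\rho(y)\subseteq\Gamma_{\rho+1}(x)$, so $\mathcal P_\rho(y)$ refines $\mathcal P_{\rho+1}(x)$. Since $x\notin X_\rho$, we have $\mathcal P_{\rho+1}(x)=\mathcal P_\rho(x)$. By symmetry, it follows that $\mathcal P_\rho(x)=\mathcal P_\rho(y)$.

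Thus $\mathcal P_\rho$ is constant on each component $K$ of $\vec G$, and it has at least two parts. Take positions $i$ and $j$ in different parts. No tuple of $K$ links $i$ and $j$ in $H$, so none links them in $G$. The claim follows from Proposition~\ref{prop:mantel} applied to $G$.
\end{proof}

A tuple $x$ belongs to at most $\kappa_0(x)-\kappa_R(x)\le\kappa_0(x)-2$ of the sets $X_\rho$. By Claim~\ref{clm:stable} and Lemma~\ref{lem:parts},
\[
R\left(|\vec H|-\frac{n^r}2\right)\le\sum_{0\le\rho<R}|X_\rho|\le\sum_{x\in\vec H}\bigl(\kappa_0(x)-2\bigr)\le\sqrt2\,n^r-2|\vec H|.
\]
Rearranging, we obtain
\[
\frac{r!\,|H|}{n^r}\le\frac12+\frac{\sqrt2-1}{R+2}\le\frac12+\frac{9(\sqrt2-1)}{\beta}<\frac12+\frac{5r^2}\ell.
\]
Letting $n\to\infty$ and applying Lemma~\ref{lem:standard}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
Part (i) follows from Theorem~\ref{thm:short} with $k=\ell-r$. Part (ii) follows from Theorem~\ref{thm:long} and Lemma~\ref{lem:parity}, because $r/\gcd(r,\ell)\to\infty$ implies $r\to\infty$.
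\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorems~\ref{thm:short} and~\ref{thm:long} place the fall of $\pi(C_\ell^r)$ from $1$ to $1/2$ between lengths of order $r$ and lengths of order $r^2$. The main open problem is to locate it. Is $\pi(C_\ell^r)$ bounded away from $1$ when $\ell\ge(1+c)r$ for a fixed $c>0$? Is $\pi(C_\ell^r)\le1/2$ whenever $\ell\ge2r$? The quadratic length in Theorem~\ref{thm:long} arises in Lemma~\ref{lem:walk}, which spends $r$ steps of the cycle on each change of a single vertex. A linear bound would require many changes to be made at once.

The case $\ell=3r/2$ with $r$ even is of particular interest. It contains Mantel's theorem for $r=2$, and for $r=4$ the bounds $1/2\le\pi(C_6^4)<0.585$ are proved in~\cite{CHLZZ}. The $4$-graph $C_6^4$ lies both in this family and in the family $C_{r+2}^r$, whose Tur\'an densities tend to $1$. Our constants are too large to decide whether $\pi(C_6^4)>1/2$.

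We have not removed the error term in Theorem~\ref{thm:long}. If the constant $\sqrt2$ in Lemma~\ref{lem:parts} could be replaced by $1$, then Lemma~\ref{lem:walk} with $R=0$ would give $\pi(C_\ell^r)\le1/2$ for all $\ell\ge9r^2$. We do not know whether this stronger inequality holds.

Finally, for fixed $k$, Theorem~\ref{thm:short} shows that $r\bigl(1-\pi(C_{r+k}^r)\bigr)$ lies between $1-o(1)$ and $Ck^3$ as $r\to\infty$. It would be interesting to find the correct dependence on $k$, and to decide whether the exponent $1/2$ of $\alpha$ in Theorem~\ref{thm:degree} is optimal. Lemma~\ref{lem:standard}(i), applied to the expanded simplex, shows that this exponent cannot exceed $1$.

\end{document}
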